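# Long-range order and screening in a charge density wave with dilute strong pins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three-dimensional charge density wave whose phase is fixed modulo $2\pi$ at dilute, randomly placed impurities. We show that the impurities generate an explicit averaged potential, which is flat only if the pinning phases are uniformly distributed. When its minima are nondegenerate and related by rotational symmetry, we prove that the phase-only model has long-range order at every temperature, for small enough impurity density, and we determine its screening length. This covers commensurate waves of every period, as well as arbitrarily weak harmonic modulations of the uniform distribution. We also prove that the ground state remains ordered when vortices are allowed, even if the wave is slightly incommensurate.

## I. INTRODUCTION

Tunnelling images of NbSe$_2$ show a charge density wave (CDW) that stays coherent across many impurities, although each impurity pins it strongly [1]. The coherence length $\xi$ in these samples is well below the impurity spacing $l$. Following Abe [2], Okamoto and Millis [3] argued that for $l\gg\xi$ the ground state has long-range order, with distortions screened over a length $r_{\rm TF}=\sqrt{l^3/4\pi\xi}$. Their analytical treatment used a regular array of impurities, dropped the periodicity of the pinning, and excluded vortices. Their Monte Carlo data showed power-law decay instead.

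Ref. [3] took the pinning phases to be independent and uniform. In that case the Imry–Ma argument [4] opposes order, and for the random-field XY model its absence is a theorem [5,6]. Anisotropic disorder can evade this obstruction, as Berzin, Morosov and Sigov argued for dilute defects [7]. Crawford proved order for the XY model in a weak uniaxial random field, below a temperature that vanishes with the field strength [8]. His proof uses a reflection that is an exact symmetry of every sample. A CDW of period $q\ge3$ has no such symmetry, and its competing states feel a true random field.

Here we prove order and screening for non-uniform pinning phases, with random positions and fully periodic, infinitely strong pins. Without vortices the results hold at every temperature. For ground-state order we remove all three simplifications of Ref. [3]. We also find a correction to $r_{\rm TF}$ that diverges for uniform phases, which identifies the step at which the earlier calculation fails.

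Sec. II defines the model and Sec. III states the results. Secs. IV–VI prove order, Sec. VII derives the screening length, Sec. VIII includes vortices, and Sec. IX concludes.

## II. MODEL AND FORMAL SOLUTION

We put the phase-only model [9] on a cubic lattice, with the spacing $\xi$ and the stiffness set to one. The sample is a cube $\Lambda$, and $\phi=0$ outside it. Each site of $\Lambda$ independently holds an impurity with probability $p=(\xi/l)^3$. The pinning phases $\theta_a$ are independent, with distribution $\nu$. The energy and constraints are

$$H(\phi)=\tfrac12\sum_e(\nabla_e\phi-K_e)^2,\qquad \phi_a\in\theta_a+2\pi\mathbb Z. \tag{1}$$

The nonrandom field $K$, supported on bonds touching $\Lambda$, is the mismatch between the preferred wave vector and the reference one. Until Sec. VIII the phase is real.

We write $\mathbb E$ for the disorder average and $\langle\cdot\rangle$ for the thermal average, which at $T=0$ is the average over ground states. Positive constants $C,c$ may depend on $T$ and $\nu$, but never on $p$, $K$ or $\Lambda$.

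Fix the values $u_a=\phi_a$ at the impurities. Let $h$ minimize $H$ given these values, and put $E(u)=H(h)$. With $-\Delta=\nabla^*\nabla$, the field $h$ is the potential of charges $k_a$:

$$-\Delta h=\nabla^*K+\sum_a k_a\delta_a\quad\text{in }\Lambda. \tag{2}$$

The remainder $\phi-h$ is a centered Gaussian field independent of $u$. Its variance at each site is at most $G_0T$, where $G_0\approx0.2527$ is the diagonal Green's function of $\mathbb Z^3$. The variables $u$ have weight $e^{-E(u)/T}$. We set $\Omega=-T\ln\sum_ue^{-E(u)/T}$, or $\Omega=\min E$ at $T=0$.

Suppose impurity $a$ is released. Let $E^a$ be the new minimum energy and $h^a$ the new minimizing value at $a$. Completing the square gives

$$E=E^a+\frac{(u_a-h^a)^2}{2g_a},\qquad k_a=\frac{u_a-h^a}{g_a}, \tag{3}$$

where $g_a\in[1/6,G_0]$ is the Green's function at $a$ with the other impurities grounded. Summing over $u_a$ produces $W_{g_a}(h^a-\theta_a)$, where

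$$W_g(s)=-T\ln\sum_{n\in\mathbb Z}e^{-(s+2\pi n)^2/2gT}.$$

At $T=0$ this is $|s|_\circ^2/2g$, with $|s|_\circ$ the distance from $s$ to $2\pi\mathbb Z$. Since $W_g$ is bounded, changing the disorder at one site changes $\Omega$ by at most $C$. Equation (3) also gives

$$\langle k_a^2\rangle\le C,\qquad \langle k_a\rangle=-\langle W'_{g_a}(h^a-\theta_a)\rangle, \tag{4}$$

the second relation being for $T>0$.

For uniform $\nu$ there is no screening. Shifting $\phi$ by $(-\Delta)^{-1}\nabla^*K$ removes $K$ and leaves the distribution of the disorder unchanged. This is the statistical tilt symmetry [10]. Together with $\phi\to-\phi$, it gives $\mathbb E\langle\phi\rangle=(-\Delta)^{-1}\nabla^*K$ for every $p$, exactly as in a clean sample.

## III. AVERAGED POTENTIAL AND MAIN RESULTS

Put $W=W_{G_0}$ and, for a periodic function $f$, write $\bar f(s)=\int f(s-\theta)\,\nu(d\theta)$. The averaged potential is

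$$U=\bar W-\min\bar W.$$

Jacobi's triple product gives, up to additive constants,

$$W(s)=-T\sum_{j\ge1}\ln(1+2t_j\cos s+t_j^2)=\sum_{n\ge1}\frac{(-1)^n\,T\cos ns}{n\sinh(nG_0T/2)}, \tag{5}$$

with $t_j=e^{-(2j-1)G_0T/2}$. No harmonic vanishes, even at $T=0$. Hence $U$ is flat only if $\nu$ is uniform.

**Assumption.** For some $q\ge1$, $\nu$ is invariant under rotation by $2\pi/q$. With a suitable origin of phase, the minima of $U$ are exactly the points of $(2\pi/q)\mathbb Z$. Near $0$, $U$ is $C^3$ and $U''(0)>0$.

Two families satisfy this for every $q$ and every $T\ge0$.

- *Weak anisotropy.* If $\nu$ has density $(1+\alpha\cos q\theta)/2\pi$ with $0<|\alpha|\le1$, then $U$ is a single nonzero harmonic plus a constant.
- *Commensurate waves.* If the CDW has a period of $q$ atomic spacings, an impurity is equally likely to select each of $q$ equally spaced phases. Only multiples of $q$ survive in Eq. (5). After a shift of origin, $U(s)$ is $q^{-2}W(qs)$ evaluated at temperature $qT$, plus a constant. By the product form, or the parabola at $T=0$, $W$ has one nondegenerate minimum per period.

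Set $r=p^{-1/2}$, and let $[\cdot]_V$ denote the spatial average over any cube $V$ of side at least $r$. The following results hold under the Assumption, uniformly in $\Lambda$ and $V$.

**Result 1 (order).** Fix $T\ge0$. For every sufficiently small $\kappa>0$ there is $p_0>0$ such that, if $p<p_0$ and $|K_e|\le\kappa\sqrt p$,

$$[\mathbb E\langle\phi^2\rangle]_V\le G_0T+C\kappa^2,\qquad [\mathbb E\langle\cos\phi\rangle]_V\ge e^{-G_0T/2}-C\kappa^2. \tag{6}$$

Here $C$ is independent of $\kappa$. By Jensen's inequality, the average of $\mathbb E\langle e^{i(\phi_x-\phi_y)}\rangle$ over $x,y\in\Lambda$ stays bounded away from zero as $\Lambda$ grows. Rotating the boundary value gives $q$ distinct ordered states.

**Result 2 (screening).** Under the same conditions, with Dirichlet boundary conditions on $\Lambda$,

$$\Big[\,\big|\mathbb E\langle\phi\rangle-(-\Delta+r_s^{-2})^{-1}\nabla^*K\big|\,\Big]_V\le C\kappa^2,\qquad r_s^{-2}=p\,U''(0). \tag{7}$$

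For a longitudinal $K$ varying on the scale $r$, the response is of order $\kappa$. Equation (7) therefore identifies $r_s$ as the screening length in the dilute limit.

**Result 3 (vortices).** Let $\phi$ be an angle, with bond energy $\frac12|\nabla_e\phi-K_e|_\circ^2$, and let $T=0$. If $p$ is small and $|K_e|\le\sqrt p/\ln^3(1/p)$, every measurable choice of ground state satisfies

$$[\mathbb E\cos\phi]_V\ge1-C/\ln^2(1/p). \tag{8}$$

To compare with Ref. [3], note that its regularization replaces $G_0$ by $1/4\pi$, so that $r_{\rm TF}=\sqrt{G_0/p}$. At $T=0$ we have $G_0W''(s)=1-2\pi\delta(s-\pi)$. If $\rho$ is the density of $\nu$ at the phase opposite to the ordered one, then

$$r_s=\frac{r_{\rm TF}}{\sqrt{1-2\pi\rho}}. \tag{9}$$

Dropping the periodicity omits the delta function. For uniform phases that term cancels the screening exactly. For a commensurate wave $\rho=0$, and $r_{\rm TF}$ is correct. At positive temperature the commensurate value is

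$$r_s^{-2}=\frac{pqT}{2}\sum_{j\ge1}\operatorname{sech}^2\frac{(2j-1)qG_0T}{4}.$$

## IV. COARSE GRAINING

We first replace the impurities by $U$, with an error controlled for all phase configurations at once. The idea is that of capacitary homogenization [11].

Put $\varepsilon=p^{1/20}$, so that $r=\varepsilon^{-10}$. Introduce the lengths

$$\lambda=\lceil\varepsilon^{-6}\rceil,\qquad b=\lceil\varepsilon^{-8}\rceil,\qquad R=b\lceil Mr/b\rceil,$$

where the constant $M\ge1$ is fixed in Sec. V. Tile space by *blocks* $B$ of side $R$, and each block by *cells* $I$ of side $b$.

For a set $S$, let $D_S(\psi)$ be the sum of $\frac12(\nabla_e\psi)^2$ over the bonds that leave sites of $S$ in the positive directions. On a cube $Q$ of side $L$, with mean value $\psi_Q$, the Poincaré, trace and Sobolev inequalities read

$$L^{-2}\sum_Q|\psi-\psi_Q|^2+L^{-1}\sum_{\partial Q}|\psi-\psi_Q|^2+\Big(\sum_Q|\psi-\psi_Q|^6\Big)^{1/3}\le CD_Q. \tag{10}$$

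Call an impurity $a\in I$ *isolated* if the cube of radius $3\lambda$ about it lies in $I\cap\Lambda$ and contains no other impurity. Primed sums run over isolated impurities. Let $Q_a$ be the cube of radius $\lambda$ about $a$, and $G_a$ the Dirichlet Green's function of its interior with source at $a$. Then $g=G_a(a)=G_0-O(1/\lambda)$.

Let $\chi_a\psi$ be the value at $a$ after $H$ is minimized inside $Q_a$ with boundary values $\psi$. Completing the square in each $Q_a$ gives the exact formula

$$E(u)=\min_\psi\Big\{H(\psi)+{\sum_a}'\frac{(u_a-\chi_a\psi)^2}{2g}\Big\}. \tag{11}$$

Here $\psi$ vanishes outside $\Lambda$ and equals $u_a$ at the non-isolated impurities. The minimum is attained at the *smooth field* $\psi=h-\sum'k_aG_a$, for which $u_a-\chi_a\psi=gk_a$.

Now let $\psi$ be arbitrary. Then $\chi_a\psi$ is an average over $\partial Q_a$ with weights $O(\lambda^{-2})$, plus the term $(\nabla G_a,K)=O(\sqrt{p\lambda^3})$. By Eq. (10),

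$$(\chi_a\psi-\psi_{Q_a})^2\le C(D_{Q_a}/\lambda+\varepsilon^2).$$

The cubes $Q_a$ are disjoint, so $\sum'_{a\in I}(\psi_{Q_a}-\psi_I)^2\le Cb^2\lambda^{-3}D_I$. If the cell contains $N_I$ impurities, it follows that

$${\sum_{a\in I}}'(\chi_a\psi-\psi_I)^2+p\sum_{x\in I}(\psi_x-\psi_I)^2\le C\varepsilon^2(D_I+N_I). \tag{12}$$

Fix a periodic Lipschitz function $f$. Let $N_I'$ count the non-isolated impurities in $I$, and define

$$X_I=\sup_s\Big|\sum_{a\in I}f(s-\theta_a)-p|I\cap\Lambda|\bar f(s)\Big|+\varepsilon(N_I+pb^3)+N'_I/\varepsilon.$$

Taking $s=\psi_I$ and using $|t|\le\varepsilon+t^2/\varepsilon$ with Eq. (12), we obtain for every $\psi$

$$\Big|{\sum_{a\in I}}'f(\chi_a\psi-\theta_a)-p\sum_{x\in I\cap\Lambda}\bar f(\psi_x)\Big|\le C(\varepsilon D_I+X_I). \tag{13}$$

The $X_I$ are independent and depend only on the disorder. The function inside the supremum and its derivative both have mean square at most $Cpb^3$. Sobolev's inequality on the circle then bounds the mean of the supremum by $C\sqrt{pb^3}$. Also $\mathbb EN_I'\le C(p\lambda^3+\lambda/b)pb^3$. Therefore

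$$\mathbb EX_I\le C\varepsilon pb^3.$$

The variable $y=X_I/\varepsilon r$ satisfies $\mathbb Ey\le C\varepsilon^6$ and $y\le C\varepsilon^8(N_I+\varepsilon^{-4})$. Since $N_I$ is binomial, $\mathbb E\,y^2e^y\le C\varepsilon^8$, and hence $\mathbb Ee^y\le1+C\varepsilon^6$. A block contains $O(\varepsilon^{-6})$ cells. Writing $X_S=\sum_{I\subset S}X_I$, we conclude that

$$\mathbb E\,e^{X_B/\varepsilon r}\le C. \tag{14}$$

We take $f=W$ except in Sec. VII.

## V. DOMAIN WALLS

### A. Energy of a wall

Define the coarse-grained energy

$$\mathcal F_S(\psi)=D_S(\psi)+p\sum_{x\in S}U(\psi_x).$$

Label each block by the minimum $\sigma_B$ of $U$ nearest to $\psi_B$, and put $w=\psi-\sigma_B$ on $B$. The potential is at least $c$ times the squared distance to its minima. With Eq. (10) this gives $(\psi_B-\sigma_B)^2\le C\mathcal F_B/R$. Using Eq. (10) again, and $w^2\le C(U(w)+w^6)$, we find

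$$\sum_Bw^6\le C\mathcal F_B^3,\qquad \sum_Bw^2\le C(r^2\mathcal F_B+\mathcal F_B^3),\qquad(\sigma_B-\sigma_{B'})^2\le\frac{C(\mathcal F_B+\mathcal F_{B'})}{R}. \tag{15}$$

The last bound is for blocks sharing a face, and uses the Poincaré inequality on their union. These constants do not depend on $M$.

Call a block *bad* if $\mathcal F_B>\delta r$, and *good* otherwise. For small $\delta$, the label can jump only across a face of a bad block. Take all bad blocks together with their 26 neighbors. The face-connected components of this set are the *contours*.

Among four blocks around an edge, all the bad ones belong to one contour. The jumps belonging to a single contour $\gamma$ therefore sum to zero around every edge. They are thus the jumps of a unique function $\tau_\gamma$ on blocks that vanishes at infinity, and $\sigma=\sum_\gamma\tau_\gamma$.

Fix a block $B_0$. Let $\Gamma$ be the union of those contours that meet every face-connected path from $B_0$ to infinity, and put $\tau=\sum_{\gamma\subset\Gamma}\tau_\gamma$. Any other contour $\gamma'$ is avoided by some such path. That path meets every contour of $\Gamma$, so $\tau_{\gamma'}=0$ on $\Gamma\cup B_0$. Hence

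$$\tau=\sigma\quad\text{on }\Gamma\cup B_0.$$

We remove these walls as follows. Let $d(x)$ be the sup-norm distance from $x$ to the bad blocks of $\Gamma$. Let $\alpha_x$ rise linearly from $0$ to $\pi/2$ as $d$ goes from $R/5$ to $2R/5$, and be constant on either side. Set

$$\psi'=(\psi-\tau)\sin\alpha. \tag{16}$$

This field vanishes outside $\Lambda$. Indeed, from any block meeting $\Lambda^c$ a straight line of good blocks runs to infinity, so on that block either $\tau=0$ or $\alpha=0$.

Off $\Gamma$ the gradients are unchanged. On the bad blocks of $\Gamma$ we have $\mathcal F_B(\psi')=0$. On its good blocks we use

$$(w_x\sin\alpha_x-w_y\sin\alpha_y)^2\le|w_xe^{i\alpha_x}-w_ye^{i\alpha_y}|^2\le(w_x-w_y)^2+\frac{C}{R^2}(w_x^2+w_y^2).$$

We also have $U(w\sin\alpha)\le U(w)+Cw^6$, because $U$ is bounded and is monotone on each side of $0$ near $0$. By Eq. (15), the added energy is at most $C(M^{-2}+\delta^2)\delta r$ per good block. Fix $M$ so that this is below $\delta r/100$ for all small $\delta$.

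There are at most 26 good blocks per bad one. At least half the energy of the bad blocks is therefore gained, and that energy is at least $\mathcal F_\Gamma/27$. With $|\Gamma|$ the number of blocks,

$$\mathcal F_\Gamma(\psi')\le\tfrac{53}{54}\mathcal F_\Gamma(\psi),\qquad\mathcal F_\Gamma(\psi)\ge\delta r|\Gamma|/27. \tag{17}$$

Define the *size* $m=\lceil54\mathcal F_\Gamma(\psi)/\delta r\rceil$, which is zero when $\Gamma$ is empty. Each contour of $\Gamma$ meets both halves of an axis through $B_0$. Adding a segment of that axis places $\Gamma\cup B_0$ in a connected set of at most $2|\Gamma|\le m$ blocks when $m\geq1$.

By Eq. (15), the squared jumps of $\tau$ sum to at most $Cm$. The jumps are multiples of $2\pi/q$, so at most $e^{Cm}$ pairs $(\Gamma,\tau)$ can occur at size $m$. Moreover,

$$|\sigma_{B_0}|\le Cm,\qquad\mathcal F_{B_0}\le\delta r(1+m). \tag{18}$$

### B. Energy of the enclosed domains

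Equation (16) shifts the phase in the enclosed domains, which violates their pinning conditions. Following Ding and Zhuang [12], we rotate the disorder there as well. We control the resulting change in free energy by the multiscale method of Ref. [13].

Let $\tau$ now be any finitely supported function on blocks with values in $(2\pi/q)\mathbb Z$ modulo $2\pi$. Let $\Omega^\tau$ be the free energy with phases $\theta_a-\tau(a)$. We claim that for small $p$ and each $m\ge1$, outside an event of probability $\exp(-\varepsilon^{-1/2}m^{1/4})$,

$$X_S+|\Omega^\tau-\Omega|\le\varepsilon^{1/3}rm. \tag{19}$$

This holds simultaneously for all connected sets $S\ni B_0$ of at most $m$ blocks and all $\tau$ that jump only across faces of blocks of $S$.

There are at most $e^{Cm}$ such sets. By Eq. (14), the probability that some $X_S$ exceeds half the right side is at most $\exp(Cm-\varepsilon^{-2/3}m/2)$.

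Next suppose $\tau$ and $\tau'$ differ on at most $n$ blocks. Conditioned on the disorder elsewhere, $\Omega^\tau$ and $\Omega^{\tau'}$ have the same distribution. Reveal the remaining sites one at a time. By Sec. II, each martingale increment is bounded by $C$ and has conditional variance at most $Cp$. Bernstein's inequality for martingales gives

$$\Pr(|\Omega^\tau-\Omega^{\tau'}|>t)\le4\exp\Big(-\frac{ct^2}{rn+t}\Big). \tag{20}$$

Measure lengths in blocks, and let $\tau_j$ be the most frequent value of $\tau$ on each dyadic cube of side $2^j$. Consider one such cube, or the union of two adjacent ones. In it, the number of blocks not carrying the most frequent value is at most $C2^j$ times the number of jump faces. This follows by joining two random blocks by a path parallel to the axes.

Since $\tau$ has at most $6m$ jump faces, there are two consequences.

1. The functions $\tau_j$ and $\tau_{j+1}$ differ on at most $C2^jm$ blocks.
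2. Adjacent cubes with different $\tau_j$ contain at least $c4^j$ jump faces. Thus $\tau_j$ has at most $Cm4^{-j}$ coarse jumps, and $\tau_J=0$ for some $J$ with $4^J\le Cm$.

To count the possible $\tau_j$, traverse $S$ from $B_0$ in at most $2m$ steps. Every $4^j$ steps, record the current cube of side $4^j$. There are at most $\exp(Cm4^{-j})$ records. Each leaves at most $C8^j\cdot m4^{-j}$ possible positions for the coarse jumps. Choosing their positions and values gives at most $\exp[C(j+1)m4^{-j}]$ functions $\tau_j$.

Apply Eq. (20) to all pairs $(\tau_j,\tau_{j+1})$ with $t_j=c\varepsilon^{1/3}rm2^{-j/4}$, choosing $c$ so that $\sum_jt_j\le\varepsilon^{1/3}rm/2$. The exponent has magnitude at least $c\varepsilon^{2/3}rm2^{-3j/2}$, which dominates the count. Summing over $j<J$ gives a probability at most $\exp(-c\varepsilon^{2/3}rm^{1/4})$. This proves Eq. (19).

## VI. EXCITED STATES AND THERMODYNAMICS

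Apply Sec. V A to the smooth field $\psi$ of a configuration $u$, and fix $(\Gamma,\tau,m)$ with $m\ge1$. Write $\mathcal F_\Gamma=\mathcal F_\Gamma(\psi)$, and let "err" denote any quantity bounded by $C(\varepsilon\mathcal F_\Gamma+X_\Gamma)$. For $\varphi=\psi$ or $\psi'$, put

$$A(\varphi)=H(\varphi)+{\sum_{a\in\Gamma}}'W(\chi_a\varphi-\theta_a)+{\sum_{a\notin\Gamma}}'\frac{(u_a-\chi_a\psi)^2}{2g}.$$

The last term is the same in both cases.

*Energy gain.* By Cauchy–Schwarz and Eq. (17), replacing $\psi$ by $\psi'$ changes the term of $H$ linear in $K$ by at most

$$C\kappa\sqrt{r|\Gamma|\mathcal F_\Gamma}\le C\kappa\delta^{-1/2}\mathcal F_\Gamma.$$

Choose $\delta=C_1\kappa^2$, with $C_1$ so large that this is below $\mathcal F_\Gamma/200$. Equations (13) and (17) then give

$$A(\psi')\le A(\psi)-\mathcal F_\Gamma/100+{\rm err}. \tag{21}$$

*Restoring the pins.* Let $\tilde\tau$ equal $\tau$ off $\Gamma$ and zero on $\Gamma$. Let $E'$ be the energy with phases $\theta_a-\tilde\tau(a)$, and set $u'_a=u_a-\tau(a)$ off $\Gamma$.

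At the $N'$ non-isolated impurities in $\Gamma$, move $\psi'$ to the nearest allowed value. The bonds involved belong to $\Gamma$ or to adjacent blocks, which are good, so their total elastic energy is at most $C\mathcal F_\Gamma$. The moves therefore cost at most $C(N'+\sqrt{N'\mathcal F_\Gamma})={\rm err}$.

Use the resulting field as a trial field in Eq. (11), and sum over $u'_a$ at the isolated impurities in $\Gamma$. Since $|W_g-W|\le C/\lambda$,

$$\sum_{u'_\Gamma}e^{-E'(u')/T}\ge e^{-[A(\psi')+{\rm err}]/T}. \tag{22}$$

*Entropy.* The field $\psi$ depends on $u$, so the original variables cannot be summed in the same way. We instead introduce a probability distribution $P(u_\Gamma)$ that depends only on $\Gamma$, $\tau$ and the disorder. Put $g'=(1+\varepsilon)g$. Independently in each cell of $\Gamma$:

- draw $s_I\in p\mathbb Z$ with probability proportional to $[1+(s_I-\tau)^2]^{-1}$;
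- draw each non-isolated $u_a$ with probability proportional to $[1+(u_a-\tau)^2]^{-1}$;
- draw each isolated $u_a$ with probability $\exp\{[W_{g'}(s_I-\theta_a)-(u_a-s_I)^2/2g']/T\}$.

We bound $P(u_\Gamma)$ from below by keeping only the $s_I$ nearest to $\psi_I$. Equation (15) gives $|\psi-\tau|\le C\sqrt{\mathcal F_B}$ on each block of $\Gamma$. Each draw of the first two kinds thus contributes to $-\ln P$ at most

$$C\ln(1/p)+\ln(1+\mathcal F_B)\le C\ln(1/p)+p^2\mathcal F_B.$$

There are $N'_I+1$ such draws per cell and at most $2R^3$ per block, so their total is err.

For the third kind, Cauchy–Schwarz gives

$$\frac{(u_a-s_I)^2}{2g'}\le\frac{(u_a-\chi_a\psi)^2}{2g}+\frac{(\chi_a\psi-s_I)^2}{2g\varepsilon}.$$

By Eq. (12), the last terms sum to err. So do the differences $W_{g'}(s_I-\theta_a)-W(\chi_a\psi-\theta_a)$. Hence

$$e^{-E(u)/T}\le P(u_\Gamma)\,e^{-[A(\psi)-{\rm err}]/T}. \tag{23}$$

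Now combine Eqs. (21)–(23). Sum first over $u_\Gamma$, using $\sum P=1$, and then over the remaining $u_a$. The thermal probability of $(\Gamma,\tau,m)$ is at most

$$\exp\big\{[-c\delta rm+CX_\Gamma+\Omega-\Omega^{\tilde\tau}]/T\big\}.$$

At $T=0$ we have $E(u)\ge A(\psi)$ directly, and the same trial field gives

$$\Omega^{\tilde\tau}\le\Omega-c\delta rm+CX_\Gamma, \tag{24}$$

which is incompatible with Eq. (19) for small $p$.

The joint disorder and thermal probability of size $m$ is therefore at most

$$\exp(-\varepsilon^{-1/2}m^{1/4})+\exp(Cm-c\delta rm/T),$$

with the second term absent at $T=0$. All positive moments of $m$ vanish as $p\to0$. Equations (15) and (18) now give, for every block,

$$\mathbb E\langle\mathcal F_B\rangle\le C\kappa^2r,\qquad[\mathbb E\langle\psi^2\rangle]_B\le C\kappa^2. \tag{25}$$

By Eq. (4), $\mathbb E\langle(h_x-\psi_x)^2\rangle\le Cp\lambda^3\le C\varepsilon^2$, so the second bound also holds for $h$. Averaging over the Gaussian field $\phi-h$ gives

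$$\langle\phi_x^2\rangle\le G_0T+\langle h_x^2\rangle,\qquad\langle\cos\phi_x\rangle\ge e^{-G_0T/2}-\tfrac12\langle h_x^2\rangle.$$

Covering $V$ by $O(|V|/R^3)$ blocks proves Result 1.

## VII. SCREENING

Let $Y=(-\Delta+r_s^{-2})^{-1}$ on $\Lambda$, and set $k_x=0$ at sites without an impurity. The average of Eq. (2) can be written

$$\mathbb E\langle\phi\rangle-Y\nabla^*K=Yj,\qquad j_x=\mathbb E\langle k_x\rangle+r_s^{-2}\,\mathbb E\langle h_x\rangle.$$

We claim that on each block

$$\sum_{x\in B}j_x^2\le Cp^2r^3,\qquad\sum_{I\subset B}\Big|\sum_{x\in I}j_x\Big|\le C\kappa^2r. \tag{26}$$

The first bound follows from Eqs. (4) and (25).

For the second, non-isolated impurities contribute $o(r)$ as $p\to0$. At an isolated impurity, $g\le g_a\le G_0$ and $h^a-\chi_a\psi=(g-g_a)k_a$. For $T>0$, Eq. (4) therefore gives

$$\langle k_a\rangle=-\langle W'(\chi_a\psi-\theta_a)\rangle+O(1/\lambda).$$

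Apply Eq. (13) with $f=W'$. The mean charge of a cell becomes $-p\sum_{x\in I\cap\Lambda}\mathbb E\langle U'(\psi_x)\rangle$, with errors totalling $o(r)$ per block. Since $U'(s)=U''(0)s+O(s^2)$, Eq. (25) and the bound on $h-\psi$ prove the claim.

At $T=0$, Eq. (11) shows that $u_a$ is an allowed value nearest to $\chi_a\psi$. Thus $-gk_a/G_0$ equals the sawtooth $W'(\chi_a\psi-\theta_a)$, with either limiting value allowed at the jump. Bound $W'$ above and below by bounded Lipschitz functions $f_\pm$ that agree with it farther than $\kappa^2$ from the jump. The Assumption makes the density of $\nu$ bounded near $\pi$, so

$$\bar f_\pm(s)=U''(0)s+O(s^2+\kappa^2).$$

Applying Eq. (13) to $f_\pm$ proves the claim again. The Lipschitz constants affect only $p_0$.

Now let $\zeta$ be supported in one block $B$, with $|\zeta|\le1$, and put $v=Y\zeta$. The maximum principle and the bound $\|Y\|\le r_s^2$ give

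$$|v_x|\le Cr^2e^{-c\,{\rm dist}(x,B)/r},\qquad\|\nabla v\|^2\le(\zeta,Y\zeta)\le Cr^5.$$

By Eq. (26), the cell averages of $v$ contribute at most $C\kappa^2r^3$ to $(v,j)$. By Eqs. (10) and (26), the remainder contributes at most

$$Cr^3\sum_{B'}\min\big(b/r,\;e^{-c\,{\rm dist}(B',B)/r}\big)=o(r^3).$$

Since $(v,j)=(\zeta,Yj)$, choosing $\zeta$ to be the sign of $Yj$ on $B$ proves Result 2.

## VIII. VORTICES

Now let $\phi$ be an angle, and measure all gradients with $|\cdot|_\circ$. Take $T=0$, $\delta=\ln^{-2}(1/p)$ and $\kappa=\ln^{-3}(1/p)$. Two steps of the proof used real values: the construction of the smooth field and the cutoff (16). We replace them in turn.

*The smooth field.* For any angle field $\phi$, consider the isolated impurities with $D_{Q_a}\le1/\varepsilon$. These are all but at most $\varepsilon D_I$ of the isolated impurities in a cell.

Around each one, some concentric cube surface of radius between $\lambda/2$ and $\lambda$ carries energy at most $C\varepsilon^5$. The electrical resistance between two points of this surface is $O(\ln\lambda)$. Applying this to the real function $|\phi-\phi_{x_0}|_\circ$, with $x_0$ on the surface, shows that the surface values lie in an arc of length $\varepsilon^2$.

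Replace $\phi$ inside the surface by its harmonic extension within that arc, and call the result $\mathcal R\phi$. If $\beta$ is the lower end of the arc, the real function $v=|\phi-\beta|_\circ$ has no more energy than $\phi$. Its harmonic extension is $\mathcal R\phi-\beta$. Completing the square for $v$ shows that the replacement never raises the energy. If $\phi_a=\theta_a$, it lowers the energy by at least $W(\mathcal R\phi_a-\theta_a)-C\varepsilon^2$.

Conversely, adding a multiple of the Green's function to $\mathcal R\phi$ restores the pin at a cost of at most $W(\mathcal R\phi_a-\theta_a)+C/\lambda$. Any other impurity can be restored at a cost of at most $3\pi^2$.

Equation (13) holds with $\mathcal R\phi_a$ in place of $\chi_a\psi$. To see this, apply Eq. (10) to $e^{i\phi}$, and replace $\psi_I$ by the point of the circle nearest to the cell mean. The untreated impurities add $O(\varepsilon D_I)$. In the volume term we may use either $\phi$ or $\mathcal R\phi$, since they differ on at most $C\lambda^3N_I$ sites.

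Put $E_0=p|\Gamma\cap\Lambda|\min\bar W$. For a pinned field $\phi$ and $\psi=\mathcal R\phi$, these estimates give

$$D_\Gamma(\phi)\ge(1-C\varepsilon)\big(\mathcal F_\Gamma(\psi)+E_0\big)-CX_\Gamma. \tag{27}$$

In the other direction, any field $\psi'$ can be pinned in $\Gamma$ so that its energy there, including the cost on adjoining bonds, is at most

$$(1+C\varepsilon)\mathcal F_\Gamma(\psi')+E_0+CX_\Gamma. \tag{28}$$

Including $K$ changes the energy on $\Gamma$ by at most $C\kappa(D_\Gamma+r|\Gamma|)$.

*The cutoff.* Equation (15) follows as before from Eq. (10) applied to $e^{i\psi}$. Labels are now taken modulo $2\pi$, and $w\in(-\pi,\pi]$. Contours, $\tau$ and $m$ are defined as in Sec. V A.

Good blocks may contain small vortex loops, so $w$ can jump by $2\pi$. We first fold the phase into a half circle. Put

$$z=e^{i(\psi-\tau)},\qquad\hat z=|{\rm Re}\,z|+i\,{\rm Im}\,z.$$

Folding does not increase gradients. It changes only sites with $|w|>\pi/2$, and by Eq. (15) a good block has at most $C(\delta r)^3$ of these.

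Divide the region $3R/5\le d\le4R/5$ into $n=\lceil1/\delta\rceil$ shells of equal thickness, and choose one at random. Let $t$ rise linearly from $0$ to $1$ outward across it, and put $Z=tz+(1-t)\hat z$. Project $Z$ onto the unit circle along rays from a point $y$ chosen uniformly in $|y|\le1/2$. This is the averaged projection of Ref. [14].

Two values $Z,Z'$ at distance $s$ have projections at distance at most $C\min(1,s/|Z-y|)$. The mean square of this distance over $y$ is at most

$$Cs^2\ln(4/s)\le C(s^2+R^{-4})\ln R.$$

On a bond, $s\le|\nabla z|+Cn/R$, and the second term is needed only at folded sites. Each bond meets at most two shells. The mean energy of the chosen shell, per good block, is therefore at most

$$\frac{C\ln R}{n}\Big[\delta r+\frac{n^2}{R^2}(\delta r)^3+1\Big]\le C\delta^2r\ln R=o(\delta r).$$

Fix a shell and a point $y$ for which the total energy does not exceed its mean.

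On the outer side of the shell the field is still $z$. On the inner side it has a real phase $\hat w\in[-\pi/2,\pi/2]$, with $|\hat w|\le|w|$ and no larger gradients. Multiply $\hat w$ by $\sin\alpha$ as in Eq. (16) to obtain $\psi'$. The potential at each site of a good block again increases by at most $Cw^6$. The boundary condition is preserved, because every operation fixes $z=1$. Thus Eq. (17) holds for small $p$.

Finally, let $\phi$ be a ground state. As a trial state for the rotated disorder, use $\phi-\tau$ off $\Gamma$ and the pinned version of $\psi'$ on $\Gamma$. These fit together because $\mathcal R$ does not act near cell faces. Since $E_0\le Cr|\Gamma|\le C\mathcal F_\Gamma/\delta$ and $\kappa/\delta\to0$, Eqs. (17), (27) and (28) give Eq. (24).

Changing one impurity changes the ground-state energy by at most $3\pi^2$, so Sec. V B applies unchanged. As $\varepsilon^{1/3}\ll\delta$, Eqs. (19) and (24) are incompatible. Hence

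$$\Pr(\Gamma\ne\emptyset)\le\sum_{m\ge1}\exp(-\varepsilon^{-1/2}m^{1/4})=o(\delta).$$

When $\Gamma$ is empty, $B_0$ is good and has label zero, so $[|\psi|_\circ^2]_{B_0}\le C\delta$. The fields $\phi$ and $\psi$ differ on a mean fraction $O(\varepsilon^2)$ of the sites. This proves Result 3.

## IX. CONCLUSIONS

Dilute strong pins act on a three-dimensional CDW through the averaged potential $U$. When its minima are nondegenerate and related by rotation, the phase-only model is ordered at any fixed temperature for small $p$, and its static response is screened over $r_s=[pU''(0)]^{-1/2}$. The ordered ground state and the length $r_{\rm TF}$ proposed in Ref. [3] are thus correct for commensurate waves of every period. For the independent uniform phases used there, the periodicity of the pinning cancels the screening.

Result 3 also covers incommensurate waves. Take the commensurate distribution and a small constant $K$ with a component that is an irrational multiple of $2\pi$. Relative to the preferred wave vector, the pinning phases $\theta_a-K\cdot x_a$ are then equidistributed on the circle, and a clean sample could follow $K$ at only a surface cost. The impurities nevertheless lock the ground state to the nearby commensurate wave vector, although the model contains no lock-in term.

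Several questions remain. We have treated vortices only at $T=0$, with the periodic quadratic bond energy. Our screening result concerns the disorder-averaged static response and does not establish an excitation gap. We have not estimated $p_0$ numerically, and a quantitative comparison with NbSe$_2$ would also require its three-component order parameter.

## References

[1] J. Okamoto, C. J. Arguello, E. P. Rosenthal, A. N. Pasupathy and A. J. Millis, Phys. Rev. Lett. **114**, 026802 (2015).

[2] S. Abe, J. Phys. Soc. Jpn. **54**, 3494 (1985); **55**, 1987 (1986).

[3] J. Okamoto and A. J. Millis, Phys. Rev. B **91**, 184204 (2015); arXiv:1412.3965.

[4] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[5] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[6] P. Dario, M. Harel and R. Peled, arXiv:2101.01711.

[7] A. A. Berzin, A. I. Morosov and A. S. Sigov, arXiv:1603.03360.

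[8] N. Crawford, arXiv:1208.3149. For two dimensions, see N. Crawford and W. M. Ruszel, arXiv:2111.00241.

[9] H. Fukuyama and P. A. Lee, Phys. Rev. B **17**, 535 (1978).

[10] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[11] D. Cioranescu and F. Murat, "A strange term coming from nowhere," in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997).

[12] J. Ding and Z. Zhuang, arXiv:2110.04531.

[13] J. T. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[14] R. Hardt, D. Kinderlehrer and F.-H. Lin, Ann. Inst. H. Poincaré C **5**, 297 (1988).
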